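\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\DeclareMathAlphabet\mathcal{OMS}{cmsy}{m}{n}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dotprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title{Linear-Time Approximation Schemes for the Maximum Overlap of Convex Polytopes under Rigid Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

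\begin{abstract}
In the Maximum Overlap problem, we are given $k$ convex polytopes in $\R^d$ with $n$ facets in total. The task is to rotate and translate them so that their common intersection has the largest possible volume.

For two polytopes in $\R^3$, Ahn, Cheng, Kweon, and Yon~\cite{ACKY} gave a randomized $(1-\eps)$-approximation with running time $O(\eps^{-3}n\log^{3.5}n)$. Their guarantee requires the optimum to be a constant fraction of the larger of the two volumes.

We remove this assumption with a deterministic algorithm that takes $O(n+\eps^{-4}\log^2(1/\eps))$ time and extends to all fixed $d$ and $k$. When $k$ is part of the input, we settle the approximability of the problem in every fixed dimension. It has an approximation scheme with running time $O(n)+k\cdot 2^{O(\eps^{-(d-1)/2})}$, this dependence on $\eps$ is optimal under Gap-ETH, and there is no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$.

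Our main structural result is that, for two convex bodies, a nearly optimal rotation occurs in a list of $O(\eps^{-d(d-1)/2})$ rotations computed from their John ellipsoids alone. The bound does not depend on the sizes or aspect ratios of the bodies.
\end{abstract}

\section{Introduction}

The volume of overlap is one of the standard measures of similarity in shape matching. To compare two shapes, one moves them so that their intersection becomes as large as possible. If the shapes are convex and may only be translated, the $d$-th root of the overlap is concave on its support, and fast algorithms are known~\cite{dBCDKT,ACR,ChanHair}. In most applications, however, the orientation of a shape is as arbitrary as its position. Once rotations are allowed, concavity is lost and there may be many local optima.

The natural remedy is to try a set of rotations and to optimize the translation for each of them. The difficulty lies in choosing this set. For long and thin shapes, an arbitrarily small rotation can change the overlap by an arbitrarily large factor, so no fixed set works for all inputs. In the plane, Ahn, Cheong, Park, Shin, and Vigneron~\cite{ACPSV} showed that $O(1/\eps)$ suitably chosen rotations suffice. In $\R^3$, Ahn, Cheng, Kweon, and Yon~\cite{ACKY} obtained a $(1-\eps)$-approximation that, for $n\ge 1/\eps$, runs in $O(\eps^{-3}n\log^{3.5}n)$ time with high probability. It assumes that the optimum is at least a given constant fraction of the larger volume. This forces the polytopes to have comparable extents in all three principal directions, and it excludes, for example, matching a rod against a plate. To our knowledge, it has remained open whether such a running time is possible without the assumption.

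In this paper, we answer this question affirmatively. We also determine how well the problem can be approximated when the number of polytopes is unbounded, which amounts to finding a largest convex body that fits into each of $k$ given containers.

\paragraph{Further Related Work.}
Under translations, the maximum overlap of two convex polygons can be computed in $O(n\log n)$ time~\cite{dBCDKT} and in linear expected time~\cite{ChanHair}. Kweon and Zhu~\cite{KweonZhu} handle any constant number of convex polygons in near-linear time, and Ahn, Cheng, and Reinbacher~\cite{ACR} treat two convex polytopes in higher dimensions. Har-Peled and Roy~\cite{HarPeledRoy} give an approximation scheme for polygons that consist of few convex pieces.

Under rigid motions, the planar algorithm of~\cite{ACPSV} takes $O(\eps^{-1}\log n+\eps^{-2}\log(1/\eps))$ time for polygons given as sorted arrays. Vigneron~\cite{Vigneron} gave a fully polynomial approximation scheme for two arbitrary polyhedra in fixed dimension, based on a general method for optimizing sums of algebraic functions. Nets of rotations have also been used for the related task of placing a large copy of a fixed body inside a polytope~\cite{MessinaSoberon}. We are not aware of earlier results on an unbounded number of polytopes under rigid motions.

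\paragraph{Our Contribution and Techniques.}
Throughout, $d\ge2$ is fixed and $0<\eps\le 1/2$. Our first result concerns a constant number of polytopes.

\begin{theorem}\label{thm:fixed}
For every fixed $k\ge2$, there is a deterministic $(1-\eps)$-approximation algorithm for Maximum Overlap in $\R^d$ with running time $O(n+\eps^{-\gamma}\log^2(1/\eps))$, where
\[
\gamma=\tfrac{d-1}{2}\bigl((k-1)d+\lfloor d/2\rfloor\bigr).
\]
In particular, the running time for two polytopes in $\R^3$ is $O(n+\eps^{-4}\log^2(1/\eps))$.
\end{theorem}

In the whole range $n\ge1/\eps$, this is faster than the bound of~\cite{ACKY}. The next two results match each other.

\begin{theorem}\label{thm:many}
If $k$ is part of the input, there is a deterministic $(1-\eps)$-approximation algorithm for Maximum Overlap in $\R^d$ with running time $O(n)+k\cdot2^{O(\eps^{-(d-1)/2})}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
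If $k$ is part of the input, the optimum of Maximum Overlap in $\R^d$ cannot be approximated within a factor of $1-\eps$ in time polynomial in $1/\eps$ and the input length $\ell$, unless $\mathrm{P}=\mathrm{NP}$. Under Gap-ETH, this is not possible in time $2^{o(\eps^{-(d-1)/2})}\ell^{O(1)}$ either.
\end{theorem}

Both algorithms first reduce each polytope to $O(\eps^{-(d-1)/2})$ facets. We use the polar form of a sparsification argument of Antoniadis, Fleszar, Hoeksma, and Schewior~\cite{AFHS}, which combines John's ellipsoid with core-sets~\cite{Chan06}. For $k=2$, this step followed by Vigneron's scheme already gives a running time of the form $O(n+\eps^{-O(1)})$. The point of Theorem~\ref{thm:fixed} is its small exponent, which comes from our bound on the number of rotations.

To obtain that bound, we do not measure distances between the rotations themselves. Instead, we record the linear maps that take the normalized intersection of the John ellipsoids into the normalized polytopes. These maps have norm at most one, and they form a semialgebraic set of bounded complexity, whose covering numbers are therefore independent of the input. Two rotations with nearby records may still give very different overlaps, but only because of one determinant. It thus suffices to keep the rotation with the largest determinant in each cell of a grid.

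For Theorem~\ref{thm:many}, we enumerate candidates for the intersection and test the polytopes one at a time. As in~\cite{AFHS}, the candidates are convex hulls of grid points. Here we need an anisotropic grid, and we encode the candidates economically enough to match the lower bound. That lower bound encodes Max-Cut by small caps on an ellipsoid.

\paragraph{Overview of this Paper.}
Section~\ref{sec:prelim} fixes the notation and brings the input into a normal form. Section~\ref{sec:struct} shows that few rotations, and few shapes, suffice. Section~\ref{sec:algo} turns these statements into algorithms, and Section~\ref{sec:lower} proves the lower bounds. We close with remarks and open questions in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem Definition.}
The input consists of bounded, full-dimensional convex polytopes $P_1,\dots,P_k\subset\R^d$, given by $n$ linear inequalities in total. A \emph{rigid motion} is a map $x\mapsto Rx+t$ with $R\in\SO(d)$ and $t\in\R^d$. We look for rigid motions $g_1,\dots,g_k$ that maximize $\vol(g_1P_1\cap\dots\cap g_kP_k)$, and we denote the maximum by $\opt$. A set $K$ \emph{fits into} $P$ if some rigid motion maps $K$ into $P$. Thus $\opt$ is the largest volume of a convex body that fits into every $P_i$. We call such a body \emph{optimal}.

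\paragraph{Computational Model.}
Our running times refer to a real RAM that finds the real roots of a polynomial of constant degree in constant time. We use two standard facts~\cite{BPR}. First, quantifiers can be eliminated from a formula of constant size in constant time. Second, given $s$ polynomial equations and inequalities of constant degree in a constant number of variables, we can find a solution, or decide that there is none, in time $s^{O(1)}$. The lower bounds refer to the usual bit model and to rational inputs.

\paragraph{Notation.}
We write $B$ for the Euclidean unit ball centered at the origin, $\|\cdot\|$ for the Euclidean norm and the operator norm, and $D=d(d-1)/2$ for the dimension of $\SO(d)$. The support function of a set $K$ is $h_K$, and its polar is $K^\circ$. The \emph{John ellipsoid} of a convex body is the ellipsoid of largest volume inside it. Scaling it by $d$ about its center yields a superset of the body~\cite{John}. Hidden constants may depend on $d$, and also on $k$ wherever $k$ is fixed.

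\paragraph{Preliminary Observations.}
Let $0<\eta\le1/2$ be a precision parameter. We call an instance \emph{normal} if $P_i=A_iC_i$ for every $i$, where
\begin{itemize}
\item $A_i=\diag(a_{i1},\dots,a_{id})$ with $a_{i1}\ge\dots\ge a_{id}>0$, and
\item $C_i$ is a polytope given by $O(\eta^{-(d-1)/2})$ inequalities, and $B\subseteq C_i\subseteq 2dB$.
\end{itemize}

\begin{lemma}\label{lem:normal}
In time $O(n+k\eta^{-(d-1)})$, we can compute a normal instance $(A_iC_i)_{i=1}^k$ and rigid motions $f_i$ such that $(1-\eta)f_iP_i\subseteq A_iC_i\subseteq f_iP_i$ for all $i$.
\end{lemma}

\begin{proof}
The John ellipsoid of $P_i$ can be computed deterministically in linear time~\cite{ChazelleMatousek}. Choose $f_i$ and $A_i$ so that $f_i$ maps this ellipsoid to $2A_iB$. Then $C=A_i^{-1}f_iP_i$ satisfies $2B\subseteq C\subseteq2dB$. Write $C=\{x:\dotprod{v}{x}\le1\text{ for all }v\in V\}$. Since $\conv V=C^\circ$, we have $1/(2d)\le h_V(u)\le1/2$ for all unit vectors $u$.

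Chan's algorithm~\cite{Chan06} finds, in time $O(|V|+\eta^{-(d-3/2)})$, a subset $W\subseteq V$ of size $O(\eta^{-(d-1)/2})$ whose width in every direction is at least $1-\eta/(2d)$ times that of $V$. All widths of $V$ are at most one, and $h_W(-u)\le h_V(-u)$. Hence
\[
h_W(u)\ge h_V(u)-\eta/(2d)\ge(1-\eta)h_V(u).
\]
So $(1-\eta)C^\circ\subseteq\conv W\subseteq C^\circ$. By polarity, $C_i=(1-\eta)W^\circ$ satisfies $(1-\eta)C\subseteq C_i\subseteq C$. In particular, $B\subseteq C_i\subseteq 2dB$.
\end{proof}

If $K$ fits into $P_i$, then $(1-\eta)K$ fits into $A_iC_i$. Conversely, whatever fits into $A_iC_i$ fits into $P_i$. This gives the following.

\begin{observation}\label{obs:normal}
Passing to the normal instance decreases $\opt$ by a factor of at most $(1-\eta)^d$. Every solution of the normal instance yields a solution of the original instance that is at least as good.
\end{observation}

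\section{Structural Results}\label{sec:struct}

In this section, the instance is normal. An \emph{orientation} is a tuple $R=(R_1,\dots,R_k)$ of rotations with $R_1=I$. Its \emph{value} $\val(R)$ is the largest volume of a convex body $K$ for which there are vectors $t_i$ with $R_iK+t_i\subseteq P_i$ for all $i$. Clearly, $\opt=\max_R\val(R)$. We prove two lemmas, one for each algorithm.

\begin{lemma}\label{lem:rotations}
Let $k\ge2$ be fixed. From $A_1,\dots,A_k$ and $\eta$ alone, we can compute in time $O(\eta^{-(k-1)D})$ a set $\mathcal R$ of $O(\eta^{-(k-1)D})$ orientations with the following property. For every orientation $R$, there is an $R'\in\mathcal R$ with $\val(R')\ge(1-\eta)^d\val(R)$.
\end{lemma}

\begin{lemma}\label{lem:shapes}
Let $k$ be arbitrary. In time $O(k)+2^{O(\eta^{-(d-1)/2})}$, we can list $2^{O(\eta^{-(d-1)/2})}$ sets of $\eta^{-O(1)}$ points each, such that the convex hull of one of them fits into every $P_i$ and has volume at least $(1-\eta)^d\opt$.
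\end{lemma}

\subsection{Reducing the Number of Rotations}

For an orientation $R$, define
\[
N(R)=\Bigl(\sum_{i=1}^kR_i^{\top}A_i^{-2}R_i\Bigr)^{-1/2}
\qquad\text{and}\qquad
U_i(R)=A_i^{-1}R_iN(R),
\]
where we take the positive definite square root. The ellipsoid $N(R)B$ is, up to a factor of $\sqrt k$, the intersection of the ellipsoids $R_i^{-1}A_iB$. The definitions give
\begin{equation}\label{eq:isometry}
\sum_{i=1}^kU_i(R)^{\top}U_i(R)=I.
\end{equation}
In particular, all entries of the matrices $U_i(R)$ lie in $[-1,1]$, whatever the $A_i$ are. The next lemma shows that these matrices and $\det N(R)$ control the value of $R$.

\begin{lemma}\label{lem:transfer}
Let $\delta=\eta/(4d\sqrt k)$. If $\|U_i(R)-U_i(R')\|\le\delta$ for all $i$, then
\[
\val(R')\ge(1-\eta)^d\,\frac{\det N(R')}{\det N(R)}\,\val(R).
\]
\end{lemma}

\begin{proof}
Write $N,U_i$ for the matrices of $R$, and $N',U_i'$ for those of $R'$. Let $K$ and $t_1,\dots,t_k$ attain $\val(R)$. We may assume that $0\in K$. With $K_0=N^{-1}K$ and $u_i=A_i^{-1}t_i$, the inclusion $R_iK+t_i\subseteq A_iC_i$ becomes
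\[
U_iK_0+u_i\subseteq C_i .
\]
Let $x\in K_0$. Both $u_i$ and $U_ix+u_i$ lie in $C_i\subseteq 2dB$, so $\|U_ix\|\le4d$ for every $i$. By~\eqref{eq:isometry}, $\|x\|\le4d\sqrt k$, and hence $\|(U_i'-U_i)x\|\le\eta$. Since $C_i$ is convex and contains $B$,
\[
(1-\eta)(U_i'x+u_i)\in(1-\eta)C_i+\eta B\subseteq C_i .
\]
Multiplying by $A_i$ shows that $K'=(1-\eta)N'K_0$ satisfies $R_i'K'+(1-\eta)t_i\subseteq P_i$ for all $i$. Finally, $\vol K'=(1-\eta)^d(\det N'/\det N)\vol K$.
\end{proof}

To count the cells that we need, we use a classical bound on the metric entropy of semialgebraic sets.

\begin{theorem}[{see~\cite[Chapter~5]{YomdinComte}}]\label{thm:entropy}
Let $Z\subseteq[-1,1]^p$ be a semialgebraic set of dimension at most $r$. For $0<s\le2$, the set $Z$ can be covered by $c\,s^{-r}$ balls of radius $s$. The constant $c$ depends only on $p$ and on the number and the degrees of the polynomials that describe $Z$, and not on their coefficients.
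\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:rotations}]
Let $\Phi(R)=(U_1(R),\dots,U_k(R))\in[-1,1]^{kd^2}$, and let $Z$ be the image of $\Phi$. The matrix $N=N(R)$ is the unique symmetric positive definite solution of $N(\sum_iR_i^{\top}A_i^{-2}R_i)N=I$. So the graph of $\Phi$ is defined by a formula of constant size, in which the input appears only in the coefficients. By quantifier elimination, $Z$ is described by a constant number of polynomials of constant degree. As a semialgebraic image of $\SO(d)^{k-1}$, it has dimension at most $r=(k-1)D$.

Subdivide $[-1,1]^{kd^2}$ into closed dyadic cubes. A ball of radius $s$ meets $O(1)$ cubes of side length $s$, so by Theorem~\ref{thm:entropy} only $O(s^{-r})$ such cubes meet $Z$. We find them level by level, subdividing only the cubes that meet $Z$. Each test takes constant time. We stop at the first level with $s\le\delta/d$, where $\delta$ is as in Lemma~\ref{lem:transfer}. Since $r\ge1$, the last level dominates, and the total work is $O(\eta^{-r})$.

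For each cube $Q$ of the last level that meets $Z$, the set $\Phi^{-1}(Q)$ is nonempty and compact. We add to $\mathcal R$ an orientation that maximizes the continuous function $\det N$ on this set. Such an orientation is specified by a formula of constant size, so it can be found in constant time.

Now let $R$ be any orientation, and let $R'\in\mathcal R$ be the orientation chosen for a cube that contains $\Phi(R)$. The entries of $U_i(R)$ and $U_i(R')$ differ by at most $\delta/d$, so $\|U_i(R)-U_i(R')\|\le\delta$. Moreover, $\det N(R')\ge\det N(R)$. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\subsection{Reducing the Number of Shapes}

We first find a linear map that makes some optimal body fat. Let
\[
b_j=\min_i a_{ij},\qquad M=\diag(b_1,\dots,b_d),\qquad \Lambda=(2d)^{2d}.
\]

\begin{lemma}\label{lem:frame}
Some optimal body has the form $MK_0$ with $\Lambda^{-1}B\subseteq K_0\subseteq\Lambda B$.
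\end{lemma}

\begin{proof}
Move an optimal body $K$ rigidly so that its John ellipsoid is $TB$, where $T=\diag(\nu_1,\dots,\nu_d)$ and $\nu_1\ge\dots\ge\nu_d$. For each $i$, this ellipsoid fits into $2dA_iB$. Both ellipsoids are convex and centrally symmetric, so a rotation alone achieves the inclusion. By the Courant--Fischer theorem, the ordered semi-axes of concentric ellipsoids are monotone under inclusion. Hence $\nu_j\le2da_{ij}$ for all $i$, that is, $\nu_j\le2db_j$.

On the other hand, $MB\subseteq A_iB\subseteq P_i$ for all $i$, so $\vol(MB)\le\vol K\le\vol(dTB)$. Thus $\prod_j(\nu_j/b_j)\ge d^{-d}$. Together with the upper bounds, this gives $\nu_j/b_j\ge d^{-d}(2d)^{-(d-1)}\ge\Lambda^{-1}$ for every $j$. The claim follows for $K_0=M^{-1}K$ from $TB\subseteq K\subseteq dTB$ and $2d^2\le\Lambda$.
\end{proof}

It remains to enumerate fat bodies. The next lemma is a constructive form of Bronshtein's entropy bound~\cite{Bronshtein}, and we include a proof because we need the running time. It samples distances on a surrounding surface, following Dudley~\cite{Dudley}, and encodes them by finite differences, following Kolmogorov and Tikhomirov~\cite{KT}.

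\begin{lemma}\label{lem:net}
For $0<\delta\le1/d$, we can list in time $2^{O(\delta^{-(d-1)/2})}$ a family of subsets of $\delta\Z^d\cap(\Lambda+1)B$ with the following property. For every convex body $K_0\subseteq\Lambda B$, the family contains a set $S$ with
\[
K_0\subseteq\conv S\subseteq K_0+2d\delta B .
\]
\end{lemma}

\begin{proof}
We repeatedly use that, for all vectors $w\ne0$ and $y$,
\begin{equation}\label{eq:norm}
\|w+y\|\le\|w\|+\frac{\dotprod{w}{y}}{\|w\|}+\frac{\|y\|^2}{2\|w\|}.
\end{equation}
This is the inequality $2\|w\|\|w+y\|\le\|w\|^2+\|w+y\|^2$, rearranged.

Let $\Gamma$ be the boundary of the cube $[-\Lambda-2,\Lambda+2]^d$. On each of its facets, place a regular grid that includes the corners and has spacing $s\le\sqrt\delta$ with $s=\Theta(\sqrt\delta)$. Split the grid of each facet into rows parallel to one coordinate axis. In total, there are $O(\delta^{-(d-2)/2})$ rows of $O(\delta^{-1/2})$ \emph{sample points} each. A \emph{table} assigns an integer to every sample point of every row. Every table $\theta$ defines the set
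\[
S_\theta=\bigl\{y\in\delta\Z^d\cap(\Lambda+1)B:\ \|x-y\|\ge\delta\theta(x)-\sqrt d\,\delta\text{ for all sample points }x\bigr\}.
\]
The table of $K_0$ is $\theta(x)=\lfloor g(x)/\delta\rfloor$, where $g(x)=\dist(x,K_0)$.

We first bound the number of tables that we have to list. Consider three consecutive points $x-se$, $x$, $x+se$ of a row, where $e$ is a unit vector. Let $z$ be the point of $K_0$ nearest to $x$. Since $g$ is convex and $\|x-z\|\ge1$, inequality~\eqref{eq:norm} gives
\[
0\le g(x-se)-2g(x)+g(x+se)\le\|x-z-se\|-2\|x-z\|+\|x-z+se\|\le s^2\le\delta .
\]
So the second differences of $\theta$ along a row belong to $\{-1,0,1,2\}$. The first two entries of a row have $O(1/\delta)$ possible values each. This leaves $2^{O(\delta^{-1/2})}$ possibilities per row, and $2^{O(\delta^{-(d-1)/2})}$ tables overall. We list $S_\theta$ for all of them, spending $\delta^{-O(1)}$ time on each.

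Now let $\theta$ be the table of $K_0$. Every point of $\delta\Z^d$ within distance $\sqrt d\,\delta\le1$ of $K_0$ belongs to $S_\theta$. This includes all corners of the cells of $\delta\Z^d$ that meet $K_0$, so $K_0\subseteq\conv S_\theta$.

Conversely, let $y\in S_\theta$ be at distance $t>0$ from $K_0$. Let $z\in K_0$ be its nearest point, and put $v=(y-z)/t$. The ray from $y$ in direction $v$ meets $\Gamma$ in a point $x^*$ with $\|x^*-y\|\ge1$. Choose a sample point $x$ with $\|x-x^*\|^2\le d\delta$. The hyperplane through $z$ with normal $v$ supports $K_0$, so
\[
g(x)\ge\dotprod{x-z}{v}=t+\|x^*-y\|+\dotprod{x-x^*}{v}.
\]
By~\eqref{eq:norm}, we also have $\|x-y\|\le\|x^*-y\|+\dotprod{x-x^*}{v}+d\delta/2$. Hence $g(x)-\|x-y\|\ge t-d\delta/2$. The left-hand side is at most $\delta+\sqrt d\,\delta$ because $y\in S_\theta$. We conclude that $t\le(1+\sqrt d+d/2)\delta\le2d\delta$. As $K_0+2d\delta B$ is convex, it contains $\conv S_\theta$.
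\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shapes}]
Compute $M$, apply Lemma~\ref{lem:net} with $\delta=\eta/(2d\Lambda)$, and output $(1+\eta)^{-1}MS$ for each listed set $S$. Let $MK_0$ be the optimal body from Lemma~\ref{lem:frame}. Since $2d\delta B\subseteq\eta K_0$, some listed set satisfies $K_0\subseteq\conv S\subseteq(1+\eta)K_0$. The hull of $(1+\eta)^{-1}MS$ is then contained in $MK_0$, so it fits into every $P_i$. Its volume is at least $(1+\eta)^{-d}\opt\ge(1-\eta)^d\opt$.
\end{proof}

\section{Our Algorithms}\label{sec:algo}

Both algorithms set $\eta=\eps/(3d)$ and start by computing the normal instance of Lemma~\ref{lem:normal}.

\subsection{A Fixed Number of Polytopes}

The algorithm tries every orientation in $\mathcal R$ and optimizes the translations for it. This is a concave maximization problem, which we solve with the ellipsoid method~\cite{GLS}. We give the details because we need a relative error bound that is independent of the aspect ratios.

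\begin{lemma}\label{lem:translate}
Let $k$ be fixed, and let $q=O(\eta^{-(d-1)/2})$ be the total number of inequalities of a normal instance. Given an orientation $R$, we can find translations that achieve volume at least $(1-\eta)^d\val(R)$ in time $O((q\log q+q^{\lfloor d/2\rfloor})\log(1/\eta))$.
\end{lemma}

\begin{proof}
Let $\mathcal C=C_1\times\dots\times C_k\subset\R^{kd}$. For $u=(u_1,\dots,u_k)\in\mathcal C$, define
\[
K(u)=\{x:\ A_i^{-1}R_ix+u_i\in C_i\text{ for all }i\}
\qquad\text{and}\qquad
\varphi(u)=(\vol K(u))^{1/d}.
\]
We may always translate the common body so that it contains the origin. Therefore $\val(R)=\varphi(u^*)^d$ for a maximizer $u^*$ of $\varphi$. The sets $K(u)$ contain the origin and satisfy $(1-s)K(u)+sK(u')\subseteq K((1-s)u+su')$ for $s\in[0,1]$. So $\varphi$ is concave on $\mathcal C$ by the Brunn--Minkowski inequality.

Let $u$ be an interior point of $\mathcal C$. Then $K(u)$ has the origin in its interior. Write $K(u)=\{x:\dotprod{n_j}{x}\le c_j(u)\text{ for all }j\}$, with unit vectors $n_j$ and affine functions $c_j$. We can construct this polytope, its volume, and the areas of its facets in time $O(q\log q+q^{\lfloor d/2\rfloor})$~\cite{Chazelle}. For each facet $F$, choose an inequality $j(F)$ that defines it, and consider the affine function
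\[
\psi(u')=\frac{1}{d\,\varphi(u)^{d-1}}\sum_F\area(F)\,c_{j(F)}(u') .
\]
We have $\psi(u)=\varphi(u)$. Moreover, $c_{j(F)}(u')\ge h_{K(u')}(n_{j(F)})$ for all $u'\in\mathcal C$. Minkowski's first inequality~\cite{Schneider} states that $\frac1d\sum_F\area(F)\,h_{K(u')}(n_{j(F)})\ge\varphi(u)^{d-1}\varphi(u')$. Hence $\psi\ge\varphi$ on $\mathcal C$.

We run the central-cut ellipsoid method, starting from the ball of radius $2d\sqrt k$, which contains $\mathcal C$. If the current center $u$ is not an interior point of $\mathcal C$, we cut parallel to an inequality of $\mathcal C$ that $u$ does not satisfy strictly. This discards no interior point. Otherwise, we record $u$ and keep the halfspace $\{\psi\ge\psi(u)\}$. Every point $u'\in\mathcal C$ discarded by this cut has $\varphi(u')<\varphi(u)$. If $\psi$ is constant, then $u$ is optimal and we stop.

Since $\varphi$ is concave and nonnegative, it is at least $(1-\eta)\varphi(u^*)$ on the set $(1-\eta)u^*+\eta\operatorname{int}\mathcal C$. This set consists of interior points of $\mathcal C$ and contains an open ball of radius $\eta$. Each step reduces the volume of the ellipsoid by a constant factor, so one of its points is discarded within $O(\log(1/\eta))$ steps. The center recorded in that step has $\varphi(u)\ge(1-\eta)\varphi(u^*)$. We return the translations $t_i=A_iu_i$ of the best recorded center.
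\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Compute $\mathcal R$ by Lemma~\ref{lem:rotations}, apply Lemma~\ref{lem:translate} to each of its elements, and return the best solution. Observation~\ref{obs:normal} and these two lemmas each lose a factor of at most $(1-\eta)^d$, and $(1-\eta)^{3d}\ge1-\eps$. The running time is
\[
O\Bigl(n+\eta^{-(d-1)}+\eta^{-(k-1)D}\cdot\eta^{-\lfloor d/2\rfloor(d-1)/2}\log^2(1/\eta)\Bigr)=O\bigl(n+\eps^{-\gamma}\log^2(1/\eps)\bigr).\qedhere
\]
\end{proof}

\subsection{An Arbitrary Number of Polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Compute the list of Lemma~\ref{lem:shapes}. For each set $S$ in the list and each $i$, test whether there are $R\in\SO(d)$ and $t\in\R^d$ with $Ry+t\in A_iC_i$ for all $y\in S$. This is a system of $\eta^{-O(1)}$ polynomial constraints of constant degree in $d^2+d$ variables, so the test takes time $\eta^{-O(1)}$.

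Among the sets that pass all $k$ tests, choose one whose convex hull has the largest volume. The inverses of the motions found for it place the polytopes so that all of them contain this hull. By Observation~\ref{obs:normal} and Lemma~\ref{lem:shapes}, the overlap is at least $(1-\eta)^{2d}\ge1-\eps$ times the optimum. The running time is $O(n)+k\cdot2^{O(\eps^{-(d-1)/2})}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}. Gap-ETH~\cite{Dinur,MR} asserts that, for some constant $c>0$, no algorithm running in time $2^{o(m)}$ distinguishes satisfiable 3-CNF formulas with $m$ clauses from formulas in which at most $(1-c)m$ clauses can be satisfied. The standard reduction from Max-3SAT to Max-Cut~\cite{PY} has linear size and preserves a constant gap. Together with the PCP theorem~\cite{ALMSS}, it gives the following.

\begin{theorem}\label{thm:maxcut}
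There are constants $0<\beta<\alpha\le1$ for which the following task is NP-hard and, under Gap-ETH, cannot be solved in time $2^{o(m)}$. Given a loopless multigraph with $m$ edges, decide whether it has a cut of size at least $\alpha m$ or all of its cuts have size at most $\beta m$.
\end{theorem}

Our reduction assigns to each vertex a copy of one ellipsoid with some caps removed. A large overlap forces the ellipsoids to be almost aligned, and the remaining freedom is used to make caps coincide.

\subsection{Large Overlap Forces Alignment}

Let $\mathcal H\subset\SO(d)$ be the group of diagonal matrices with entries $\pm1$ and determinant $1$.

\begin{lemma}\label{lem:align}
Let $X$ be a convex body with centroid $0$ such that $J=\int_Xxx^{\top}dx$ is diagonal with pairwise distinct diagonal entries. There is a constant $\kappa=\kappa(X)$ with the following property. If $g$ is a rigid motion and $\vol(X\cap gX)\ge\vol X-\Delta>0$, then some $H\in\mathcal H$ satisfies $\|g(x)-Hx\|\le\kappa\Delta$ for all $x\in X$.
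\end{lemma}

\begin{proof}
Let $g(x)=Rx+t$. In this proof, hidden constants depend on $X$. The bodies $X$ and $gX$ intersect, so both lie in a ball that depends only on $X$. Their symmetric difference has volume at most $2\Delta$. Thus their first and second moments differ by $O(\Delta)$. These moments are $0$ and $J$ for $X$, and they are $\vol(X)\,t$ and $RJR^{\top}+\vol(X)\,tt^{\top}$ for $gX$. It follows that $\|t\|=O(\Delta)$ and $\|RJ-JR\|=O(\Delta)$.

The entry of $RJ-JR$ in position $(i,j)$ is $R_{ij}(J_{jj}-J_{ii})$. So all off-diagonal entries of $R$ are $O(\Delta)$. Since $R$ is orthogonal, it is within $O(\Delta)$ of a diagonal matrix $H$ with entries $\pm1$. If $\Delta$ is below a suitable constant, then $\det H=\det R=1$, and we are done. For larger $\Delta$, the claim holds with $H=I$ once $\kappa$ is large enough.
\end{proof}

\subsection{The Reduction}

Consider an instance of the problem in Theorem~\ref{thm:maxcut}. After deleting isolated vertices, it has $k\le2m$ vertices. Let $A=\diag(1,2,\dots,d)$, let $\tau=\diag(-1,-1,1,\dots,1)\in\mathcal H$, and write $\omega=\vol B$.

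For each edge $e$, choose a rational unit vector $p_e$ all of whose coordinates are at least $1/(2\sqrt d)$. We choose these vectors at pairwise distance at least $\sigma$, for a rational number $\sigma=\Theta(m^{-1/(d-1)})$ with $\sigma\le1/\sqrt d$. The image of a rational grid under inverse stereographic projection provides such vectors, with $O(\log m)$ bits each. The points $Hp_e$, over all $H\in\mathcal H$ and all edges $e$, then have pairwise distance at least $\sigma$ as well.

Let $t=\lambda\sigma^2$, where $\lambda<1/8$ is a small positive rational constant to be fixed later. For a unit vector $p$, the \emph{cap of depth $t$ at $p$} is $\{x\in B:\dotprod{x}{p}>1-t\}$. It lies within distance $\sqrt{2t}<\sigma/2$ of $p$, so the caps at the points $Hp_e$ are pairwise disjoint. They all have the same volume $a=\Theta(t^{(d+1)/2})$. Therefore
\begin{equation}\label{eq:caps}
ma=\Theta\bigl(\lambda^{(d-1)/2}\,t\bigr),
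\end{equation}
where the hidden constants depend only on $d$.

Orient the edges arbitrarily. For an edge $e=(u,v)$, assign the point $p_e$ to $u$ and the point $\tau p_e$ to $v$. Let $B_v$ be the ball $B$ without the caps of depth $t$ at the points assigned to $v$. We first analyze the convex bodies $AB_v$ and replace them by polytopes afterwards. Let $V^*$ be their maximum overlap divided by $\det A$, and put
\[
Y=\omega-(2-\alpha)ma .
\]

\begin{lemma}\label{lem:gap}
For a sufficiently small constant $\lambda$, the following holds. If there is a cut of size at least $\alpha m$, then $V^*\ge Y$. If all cuts have size at most $\beta m$, then $V^*\le Y-(\alpha-\beta)ma/2$.
\end{lemma}

\begin{proof}
Suppose that we choose a matrix $H_v\in\mathcal H$ for every vertex $v$ and apply it to the points assigned to $v$. Points of different edges never coincide. The two points of an edge $(u,v)$ coincide if and only if $H_u=H_v\tau$. Call such an edge \emph{matched}. With $c$ matched edges, we obtain exactly $2m-c$ distinct points. The matched edges belong to the cut defined by the first diagonal entries of the $H_v$. Conversely, for any cut, choosing $I$ on one side and $\tau$ on the other matches all edges of the cut.

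The matrices in $\mathcal H$ commute with $A$. So a cut of size $c\ge\alpha m$ yields an overlap of $\vol(\bigcap_vH_vAB_v)=(\omega-(2m-c)a)\det A$. This proves the first claim.

For the second claim, let $K=\bigcap_vg_vAB_v$ be an optimal intersection. We may assume that one of the motions $g_v$ is the identity, so that $K_0=A^{-1}K$ is contained in $B$. We may also assume that $\vol K_0\ge\omega-2ma$, since otherwise the claim holds. By~\eqref{eq:caps}, this bound is positive if $\lambda$ is small.

The ellipsoid $X=AB$ satisfies the hypotheses of Lemma~\ref{lem:align}, and $K\subseteq X\cap g_vX$ for every $v$. We apply the lemma with $\Delta=2ma\det A$. As $\|A^{-1}\|=1$, we obtain matrices $H_v\in\mathcal H$ such that
\[
\|A^{-1}g_v(Ax)-H_vx\|\le\mu\quad\text{for all }x\in B,\qquad\text{where }\mu=2\kappa\,ma\det A .
\]
By~\eqref{eq:caps}, $\mu/t=O(\lambda^{(d-1)/2})$. We fix $\lambda$ so small that $2d\mu/t\le(\alpha-\beta)/2$.

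It follows that $K_0\subseteq H_vB_v+\mu B$ for every $v$. Thus $K_0$ avoids the cap of depth $t-\mu$ at $H_vp$ whenever $p$ is assigned to $v$. At most $\beta m$ edges are matched, so there are at least $(2-\beta)m$ such caps, and they are disjoint. Scaling a cap of depth $t$ by $1-\mu/t$ about its apex maps it into the cap of depth $t-\mu$. So each of these caps has volume at least $(1-\mu/t)^da\ge(1-d\mu/t)a$. Altogether,
\[
\vol K_0\le\omega-(2-\beta)ma+\frac{2d\mu}{t}\,ma\le Y-\frac{\alpha-\beta}{2}\,ma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
With $\lambda$ fixed, \eqref{eq:caps} gives $ma=\Theta(m^{-2/(d-1)})$. Let $\xi$ be a sufficiently small constant multiple of $ma$. Choose a $\sqrt\xi$-dense set of polynomially many rational unit vectors $p$, and let $\Pi$ be the intersection of the halfspaces $\dotprod{x}{p}\le1$. Then $B\subseteq\Pi\subseteq(1+\xi)B$. Define
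\[
P_v=A\bigl\{x\in\Pi:\ \dotprod{x}{p}\le1-t\text{ for all points $p$ assigned to }v\bigr\}.
\]
These rational polytopes can be constructed in polynomial time, and $AB_v\subseteq P_v\subseteq(1+\xi)AB_v$. Hence their maximum overlap satisfies $V^*\le\opt/\det A\le(1+\xi)^dV^*$.

By Lemma~\ref{lem:gap} and the choice of $\xi$, the quantity $\opt/\det A$ is at least $Y$ in the first case of Theorem~\ref{thm:maxcut} and at most $Y-(\alpha-\beta)ma/4$ in the second. The numbers $Y$ and $a$ can be computed to any inverse polynomial accuracy in polynomial time. So a $(1-\eps)$-approximation of $\opt$ with
\[
\eps\le\frac{(\alpha-\beta)ma}{8\omega}\qquad\text{and}\qquad\eps=\Theta\bigl(m^{-2/(d-1)}\bigr)
\]
distinguishes the two cases. For this choice, $\eps^{-(d-1)/2}=\Theta(m)$, and the input length is polynomial in $m$. Both statements now follow from Theorem~\ref{thm:maxcut}.
\end{proof}

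\section{Extensions and Discussion}\label{sec:discussion}

The proof of Lemma~\ref{lem:rotations} uses only that the sets $C_i$ are convex and lie between $B$ and $2dB$. It therefore applies to arbitrary convex bodies. Our algorithms also extend to motions that include reflections, by replacing $\SO(d)$ with the full orthogonal group.

For $k=2$, the size of $\mathcal R$ is optimal among all lists that depend only on the matrices $A_i$. To see this, take $A_1=A_2=I$, let $C_1$ be the box with half side lengths $1+j/d$ for $j=1,\dots,d$, and let $C_2=QC_1$ for an unknown rotation $Q$. By Lemma~\ref{lem:align}, a list that guarantees a $(1-\eta)^d$-approximation must contain a rotation within distance $O(\eta)$ of $Q\mathcal H$. As $Q$ is arbitrary, the list has $\Omega(\eta^{-D})$ elements.

This does not exclude faster algorithms that examine the polytopes more closely, and we do not know the best exponent in Theorem~\ref{thm:fixed}. Another natural question is whether the volume of the symmetric difference can be approximated equally fast. When the polytopes are nearly congruent, the error of Lemma~\ref{lem:normal} is too large for that objective.

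\end{document}
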